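\documentclass[amsmath,amssymb,twocolumn,aps,nofootinbib]{revtex4-2}
\usepackage{hyperref}

\newcommand{\met}{\textit{MET}}
\newcommand{\lett}{\textit{letter}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A wave equation for the $W$-boson mass sample:\\
separating New Physics from $m_W$ in lepton+$\met$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that invisible New Physics (NP) in $\ell+\met$ can be separated from $m_W$ with no model for the NP and no model for $W$ production. At fixed hadronic recoil, the distribution of $W\to\ell\nu$ events obeys a differential equation with no free parameters. This yields event weights whose mean vanishes to all orders in QCD, for any mass and width, inside lepton cuts and after recoil smearing. We prove that these weights are complete: if the invisible system has a mass gap, they reproduce the contribution of any anomalous $W$ decay or $W$-mediated process with arbitrary accuracy, uniformly over models. The known degeneracy between $m_W$ and NP is therefore lifted within the same sample. We give explicit weights for a heavy neutrino, an invisible $L_\mu-L_\tau$ gauge boson and $\tilde\ell\tilde\nu$ production.
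\end{abstract}

\maketitle

\section{Introduction}

Hadron colliders now determine the $W$-boson mass to about one part in $10^4$. ATLAS \cite{ATLAS} and CMS \cite{CMS} agree with the Standard Model (SM), while CDF \cite{CDF} does not. All three fit templates to events with one charged lepton and missing transverse momentum, assuming that in signal events the missing momentum belongs to a single massless neutrino.

Agashe {\it et al.}\ \cite{Agashe1} pointed out that this makes the measurement a direct probe of invisible new physics (NP). They fitted $m_W$ together with the parameters of two models, found competitive projected bounds, and saw shifts of $m_W$ of up to about 10~MeV. Further models were treated in \cite{Agashe2}, which left a model-independent analysis open (see also \cite{Bandyopadhyay}). The most recent study \cite{Agashe3} stresses that NP and a shift of $m_W$ are degenerate in the fitted $\ell+\met$ spectra. There, a 10~GeV heavy neutrino is almost indistinguishable from the SM in $p_T^\ell$, and a neutrinophilic scalar leaves room for shifts between $-24$ and $+42$~MeV. The proposed remedy is a second channel, $\ell+\met+\gamma$. Each of these analyses needs a specific NP model and a simulation of $W$ production.

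In this \lett\ we remove both requirements, and we lift the degeneracy without a second channel. The key fact is that the joint distribution of the lepton and the hadronic recoil obeys a wave equation when the invisible system is massless. The equation contains neither $m_W$ nor any property of production. It gives an infinite family of exact null tests (Theorem~\ref{thm:null}). Our main result (Theorem~\ref{thm:sep}) is that these tests can measure, and hence subtract, the NP content of every bin of the $m_W$ fit. One weight does this simultaneously for all anomalous decays and all $W$-mediated processes whose invisible mass exceeds a given positive value.

Several earlier ideas are related. Gripaios \cite{Gripaios} showed that recoil separates the parent mass from the invisible mass in the endpoint of a single two-body decay. Observables with reduced dependence on production were built from lepton energies in \cite{Kawabata,EnergyPeak,Bianchini}, and vanishing higher angular moments serve as null tests in fully reconstructed decays \cite{Gratrex}. Here the decay is not reconstructed, the lineshape and polarization are arbitrary, and NP is an admixture of unknown shape. On the mathematical side, differential equations for Radon-type transforms go back to John \cite{John}. Our completeness proof uses the microlocal method of Boman and Quinto \cite{BomanQuinto} and the classical duality between uniqueness and approximation \cite{Lax}.

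Our results are analytic. They strengthen the separation of NP from $m_W$ in \cite{Agashe1,Agashe2,Agashe3}, but we do not claim tighter exclusion contours than the simulated ones given there.

\section{The invisible mass behind lepton+MET}\label{sec:setup}

Let $p$ be the momentum of the lepton, whose mass we neglect. Let $X$ be the whole invisible system, with invariant mass $m_X$, and set $q=p+p_X$ and $Q^2=q^2$. The experiment records the lepton $p_T$, its pseudorapidity $\eta$ and its azimuth. It also records $\vec q_T=-\vec u_T$, where $\vec u_T$ is the hadronic recoil. In the rest frame of $q$ the lepton has direction $\vec n$ and energy $xQ/2$, where
\begin{equation}
x=1-m_X^2/Q^2\,.
\end{equation}
We call $\theta=(q,m_X,A)$ a {\it configuration}, where $A(\vec n)\,d\Omega/4\pi$ is the distribution of $\vec n$ at given $q$ and $m_X$. Every sample is a mixture of configurations. We write $\av{w}_\theta$ for the mean of an event weight $w$ in one of them.

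Suppose that $\ell+X$ comes from a single real or virtual $W$. The rate is then $W^{\mu\nu}(q)L_{\mu\nu}(p,q)$, with $L_{\mu\nu}$ summed over the states of $X$. By Lorentz covariance, $L_{\mu\nu}$ is at most quadratic in $p$ at fixed $q$ and $m_X$. Hence $A$ is a polynomial of degree at most two, to all orders in QCD \cite{CS,Mirkes}. We distinguish two classes.

{\it SM configurations} have $m_X=0$, any $q$ and any quadratic $A$. The mass, width, parton densities, $q_T$ spectrum and polarization of the $W$ only determine how these configurations are mixed. We leave the mixture free. A $W'$ or a contact interaction producing $\ell\nu$ also falls in this class, so it is not counted as NP below.

{\it NP configurations} form a set $\cN$ defined by three conditions:
\begin{enumerate}
\item $q^0\le E_{\rm cm}$, the collider energy;
\item $m_X\ge m_0$, for a fixed $m_0>0$;
\item $A$ extends holomorphically, with a fixed bound, to a fixed neighborhood of the unit sphere in $\mathbb C^3$.
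\end{enumerate}
We choose the bound so that all quadratic densities satisfy the last condition.

Ref.~\cite{Agashe1} divides NP into (A) anomalous decay, (B) anomalous production and (C) processes without an on-shell $W$. Given a mass gap, $\cN$ contains all of (A) and everything in (C) that is mediated by one vector current. Examples are listed in Tab.~\ref{tab:models}. Category (B) is covered whenever condition 3 holds, which we have not checked model by model.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c}
Process & $m_0$ & largest $x$\\ \hline
$W\to\mu\nu Z'$ \cite{Agashe1} & $m_{Z'}$ & $1-m_{Z'}^2/Q^2$\\
$W\to\mu\nu\phi$ \cite{Agashe2} & $m_\phi$ & $1-m_\phi^2/Q^2$\\
$W\to\mu\nu_4$ \cite{Agashe2} & $m_4$ & $1-m_4^2/Q^2$\\
$W^*\to\tilde\ell\tilde\nu$, $\tilde\ell\to\ell\tilde\chi$ \cite{Agashe1} & $m_{\tilde\nu}+m_{\tilde\chi}$ & $1-m_{\tilde\chi}^2/m_{\tilde\ell}^2$
\end{tabular}
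\caption{Benchmarks contained in $\cN$, with the new particles on shell.}
\label{tab:models}
\end{table}

The origin of the degeneracy is now visible. For quadratic $A$, the NP configuration $(q,m_X,A)$ and the SM configuration $(xq,0,A)$ give {\it identical} lepton distributions. To the lepton, NP looks like a lighter $W$. The two differ only in the recoil, which is $q_T$ in the first case and $xq_T$ in the second.

\section{A wave equation for the semi-invisible $W$-boson}\label{sec:wave}

At fixed $q_T>0$ we describe the lepton by $y=(p^+,p^-,v)$, where
\begin{equation}
p^\pm=p_T\,e^{\pm\eta}\,,\qquad v=\vec p_T\cdot\vec q_T\,.
\end{equation}
The physical region is $D\ge0$, with
\begin{equation}
D=q_T^2\,p^+p^--v^2=|\vec p_T\times\vec q_T|^2\,.
\end{equation}
All our weights are functions of $y$ and $q_T$, as are $p_T$, $p_T^{\rm miss}$ and $m_T$. With $q^\pm=q^0\pm q^z$, a configuration populates the plane $\lambda=0$, where
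\begin{equation}
\lambda=2q\cdot p-xQ^2=q^-p^++q^+p^--2v-xQ^2 .
\end{equation}
Let $\varphi$ be the angle between $\vec p_T$ and $\vec q_T$. We have $d\Omega/4\pi=(2/\pi x)\,\delta(\lambda)\,d^3p/2p^0$, together with $d^3p/2p^0=dp^+dp^-d\varphi/4$ and $|d\varphi|=dv/\sqrt D$. Therefore
\begin{equation}
\av{w}_\theta=\int_{D>0}\frac{d^3y}{\sqrt D}\;w\,U_\theta\,,\qquad U_\theta=a(y)\,\delta(\lambda)\,,
\label{eq:U}
\end{equation}
where $a$ is $A/2\pi x$ summed over the two signs of $\varphi$. The components of $\vec p_T$ along and across $\vec q_T$ are $v/q_T$ and $\pm\sqrt D/q_T$. Odd powers of the latter cancel in the sum, so $a$ is quadratic in $y$ whenever $A$ is quadratic.

Now define the formally self-adjoint operator
\begin{equation}
\cL=4\,\partial_+\partial_-+2\,(y\cdot\partial+2)\,\partial_v-q_T^2\,\partial_v^2\,,
\label{eq:L}
\end{equation}
with $\partial_\pm=\partial/\partial p^\pm$ and $y\cdot\partial=p^+\partial_++p^-\partial_-+v\partial_v$. In terms of $p_T$, $\eta$ and $k=p_T^{\rm miss}$ it is a wave operator,
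\begin{equation}
\cL=\partial_{p_T}^2+\frac{\partial_{p_T}}{p_T}-\frac{\partial_\eta^2}{p_T^2}-\partial_k^2-\frac{\partial_k}{k}\,.
\end{equation}
Using $q^+q^-=Q^2+q_T^2$, one finds for any function $F$
\begin{equation}
\cL\,F(\lambda)=4m_X^2\,F''-4\,(\lambda F)''\,.
\label{eq:key}
\end{equation}
In particular $\cL\,\delta(\lambda)=4m_X^2\,\delta''(\lambda)$. The operator is built from measured quantities only, yet it picks out the invisible mass. Spin one is accommodated by applying it three times.

Let $\cA=\{p_T>p_0,\ |\eta|<\eta_0\}$ be the lepton acceptance. Let $g$ be a polynomial in $v$ and $q_T^2$ whose coefficients are smooth functions of $(p_T,\eta)$ with compact support in $\cA$. We call
\begin{equation}
w_g=D^{1/2}\,\cL^3\big(D^{5/2}g\big)
\label{eq:w}
\end{equation}
a {\it null weight}.

\begin{theorem}\label{thm:null}
Every SM configuration with $q_T>0$ satisfies
\begin{equation}
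\cL^3\,U_\theta=0\,.
\label{eq:wave}
\end{equation}
Every null weight vanishes outside $\cA$, is a polynomial in the components of $\vec q_T$, and has $\av{w_g}_\theta=0$ in all SM configurations.
\end{theorem}

The proof is in the supplementary material. Since the mean vanishes for each configuration, it vanishes for every mixture, including the off-shell tails of the $W$.

The polynomial dependence on $\vec q_T$ lets us treat the recoil resolution exactly. Suppose that the measured value, corrected for response, is $\vec q_T+\vec r$, where the noise $\vec r$ is independent of the event and has known moments. Averaging over $\vec r$ maps a polynomial $w$ to a polynomial $Tw$. The map $T-1$ lowers the degree, so $T$ is invertible. The weight $T^{-1}w$, evaluated on the measured recoil, then has the same mean as $w$ on the true one, in the SM and in NP alike. For Gaussian noise of variance $\sigma_u^2$ per component,
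\begin{equation}
T^{-1}w=\exp\!\big(-\tfrac12\sigma_u^2\nabla^2_{\vec q_T}\big)\,w\,,
\end{equation}
and the series terminates. This step requires that events be selected on the lepton alone.

\section{Separating New Physics from $m_W$}\label{sec:sep}

With the lineshape and the polarization left free, one might fear that many NP models pass all the null tests. No model in $\cN$ that populates the acceptance does so, and more is true.

By an {\it observable} we mean a continuous weight $f(y,q_T)$ that has compact support in $\cA$ and vanishes at $q_T=0$. An example is a $p_T$ or $m_T$ bin with smoothed edges, switched off at very small recoil.\footnote{For a bin that is not switched off, apply the theorem to its product with a continuous step that reaches one at $q_T=q_0$. Only NP events with $q_T<q_0$ remain unsubtracted, and $q_0>0$ is arbitrary.}

\begin{theorem}\label{thm:sep}
For every observable $f$ and every $\epsilon>0$ there is a null weight $w$ such that
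\begin{equation}
\big|\av{f}_\theta-\av{w}_\theta\big|<\epsilon\quad\text{for all }\theta\in\cN\,.
\label{eq:sep}
\end{equation}
\end{theorem}

The proof is again in the supplementary material. Its mechanism is that solutions of Eq.~\eqref{eq:wave} can be singular only across the characteristic surfaces of $\cL$, and by Eq.~\eqref{eq:key} the planes populated by NP are never characteristic. The theorem has three consequences.

{\it NP is measured without a model.} The sum of $w$ over the data estimates the NP contribution to $f$. Its expectation has no SM term and is correct to within $\epsilon N_{\rm NP}$, where $N_{\rm NP}$ is the expected number of NP events produced. No value of $m_W$ enters, so no simultaneous fit is needed.

{\it The bias on $m_W$ can be subtracted.} The corrected observable $f-w$ has exactly the same SM expectation as $f$, for every $m_W$ and every production model. Existing templates therefore apply to it unchanged. Its NP contamination is below $\epsilon N_{\rm NP}$ for all models in $\cN$ at once.

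{\it There is no exact degeneracy.} Take two hypotheses, each with its own $m_W$, width, production model and NP, that predict the same distribution in $\cA$. They agree on every null weight. Letting $\epsilon\to0$ in Eq.~\eqref{eq:sep}, their NP parts agree on every observable, and hence so do their SM parts. Any determination of $m_W$ from those SM parts gives the same value for both.

The two main hypotheses cannot be dropped. At $q_T=0$ the degeneracy of Sec.~\ref{sec:setup} is exact. For $m_0=0$, consider a decay into three massless particles with a constant matrix element. Its density is proportional to the step function $\Theta(Q^2-2q\cdot p)$. By Eq.~\eqref{eq:key}, $\cL$ maps it to $4\delta(2q\cdot p-Q^2)$, so $\cL^2$ annihilates it. This signal passes every null test.

Theorem~\ref{thm:sep} does not bound the variance of $w$, which may grow quickly as $\epsilon\to0$. We therefore turn to examples in which the weights and their statistical cost are explicit.

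\section{A proof-of-principle: heavy neutrino}\label{sec:nu}

The hardest case for a $p_T$ fit is $W\to\ell\nu_4$ with $m_4\ll m_W$ \cite{Agashe3}. Let it make up a fraction $B$ of the on-shell leptonic decays. The mean lepton energy is then lowered as it would be by a mass shift
\begin{equation}
\Delta=-B\,m_4^2/m_W\,.
\end{equation}

The null weights measure precisely this combination. The NP configuration is obtained from the SM one by rescaling $p\to xp$ and changing $A$ by $\mathcal O(1-x)$. The change in $A$ has no first-order effect, because Theorem~\ref{thm:null} holds for every quadratic $A$. Thus
\begin{equation}
\av{w}_{\nu_4}=-(1-x)\av{p_T\partial_{p_T}w}_{\rm SM}+\mathcal O\big((1-x)^2\big),
\end{equation}
with the derivative taken at fixed $\eta$, $\varphi$ and $q_T$. Up to relative corrections of order $m_4^2/m_W^2$, the shift is therefore estimated by
\begin{equation}
\widehat\Delta=m_W\,\frac{\sum_{\rm events}w}{\sum_{\rm events}p_T\,\partial_{p_T}w}\,,
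\label{eq:Delta}
\end{equation}
for any null weight whose denominator has nonzero mean. Both sums run over data inside $\cA$, and both weights can be unsmeared with $T^{-1}$. Neither $B$ nor $m_4$ has to be known.

For closed formulas we now take full lepton acceptance and a perfectly measured recoil. Define the complex momentum fraction
\begin{equation}
\zeta=\frac{p_x+ip_y}{q_x+iq_y}\,.
\end{equation}
The choice $g=1$ gives $w_g=720\,q_T^6\,h_1$, where
\begin{equation}
h_1=-\re P_3(2\zeta-1)
\label{eq:h1}
\end{equation}
and $P_3$ is the Legendre polynomial. More generally, let $G$ be a real polynomial with a triple zero at the origin. We show in the supplementary material that, for any quadratic $A$,
\begin{align}
\av{\re G'''(\zeta)}_\theta={}&(1+\alpha+\beta)\frac{G''(x)}{x}\nonumber\\
&-2(\alpha+3\beta)\frac{G'(x)}{x^2}+12\beta\,\frac{G(x)}{x^3}\,.
\label{eq:response}
\end{align}
Here $\alpha$ and $\beta$ are components of the vector and tensor parts of $A$. If $G$ also has a triple zero at 1, the SM mean vanishes. For $G(u)=u^3(1-u)^3/6$ we obtain
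\begin{equation}
\av{h_1}_\theta=\frac{m_X^2}{Q^2}\Big[1-5x+5x^2+\alpha x(3x-2)+\beta x^2\Big].
\label{eq:h1resp}
\end{equation}
In an unpolarized SM configuration the variance is
\begin{equation}
\av{h_1^2}=\frac{1+P_3(1+2Q^2/q_T^2)}{14}\,.
\label{eq:var}
\end{equation}
The information thus comes mostly from events with large recoil, which the cut $u_T<30$~GeV of \cite{Agashe1,Agashe3} removes.

As an illustration, take $N$ unpolarized events at $q_T=2m_W$. Equation~\eqref{eq:var} gives a standard deviation of $0.72$ per event, and the bracket in Eq.~\eqref{eq:h1resp} tends to one as $x\to1$. The statistical error on $\Delta$ is $58\ \text{GeV}/\sqrt N$, or 6~MeV for $N=10^8$. This number refers to an ideal detector and is not an LHC projection.

\section{$L_\mu-L_\tau$ and MSSM: counting New Physics events}\label{sec:count}

In the two benchmarks of \cite{Agashe1}, $x$ has a continuous spectrum that ends at some $x_0<1$. For an invisible $Z'$ emitted in an on-shell $W$ decay, $x_0=1-m_{Z'}^2/m_W^2$. For sleptons the lepton energy in the rest frame of $q$ is at most $(1-m_{\tilde\chi}^2/m_{\tilde\ell}^2)(E_{\tilde\ell}+|\vec p_{\tilde\ell}|)/2$, and $E_{\tilde\ell}+|\vec p_{\tilde\ell}|\le Q$. Hence $x_0=1-m_{\tilde\chi}^2/m_{\tilde\ell}^2$ for all $Q$. This is $0.63$ at the benchmark point $m_{\tilde\ell}=115$~GeV, $m_{\tilde\chi}=70$~GeV.

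Still at full acceptance, one sequence of weights counts the NP events in both models. Define $h_n=\re G_n'''(\zeta)$ with
\begin{equation}
G_n(u)=\frac{n(n+1)(n+2)}{12}\,u^3\!\int_u^1\!d\tau\,\tau^{n-1}(1-\tau)^2 .
\end{equation}
For $n=1$ this is Eq.~\eqref{eq:h1}. Each $G_n$ has triple zeros at 0 and 1. It equals $u^3/6$ plus multiples of $u^{n+3}$, $u^{n+4}$ and $u^{n+5}$ with coefficients of order $n^2$. In Eq.~\eqref{eq:response} the term $u^3/6$ gives exactly one, whatever $\alpha$ and $\beta$ are. Therefore
\begin{equation}
\av{h_n}_\theta=
\begin{cases}
0 & \text{in the SM},\\
1+\mathcal O(n^4x_0^n) & \text{for } x\le x_0 .
\end{cases}
\label{eq:counter}
\end{equation}
The expectation of $h_n$ in the sample converges geometrically to the fraction of NP events. No coupling, spectrum or cross section is used.

The statistical cost can also be bounded. A lower cut on $q_T$ ensures $Q\le\kappa q_T$ for some $\kappa$. Then $\alpha$ and $\beta$ are bounded, and $|\zeta|\le R=(1+\sqrt{1+\kappa^2})/2$, so $|h_n|=\mathcal O(n^5R^n)$. With $N$ events the root-mean-square error of the sample mean is $\mathcal O(n^4x_0^n+n^5R^n/\sqrt N)$. Choosing $n\simeq\ln N/[2\ln(R/x_0)]$ determines the NP fraction to within
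\begin{equation}
\mathcal O\big(N^{-\gamma/2}\ln^5N\big)\,,\qquad
\gamma=\frac{\ln(1/x_0)}{\ln(R/x_0)}\,.
\end{equation}
This holds uniformly over all $W$-mediated models with $x\le x_0$ and over all production mechanisms. The error has no floor from $m_W$ or from QCD modeling, and $\gamma\to1$ for highly boosted samples.

\section{Conclusion}

The correlation between the lepton and the recoil carries information on the invisible mass that the one-dimensional $m_W$ fits discard. We expressed it as the parameter-free equation $\cL^3U=0$, and proved that the resulting null weights isolate any anomalous decay or $W$-mediated process with a mass gap. The separation of NP from $m_W$, previously demonstrated for a few benchmarks with simulated production, thus holds for all such models and for arbitrary production.

An analysis of data must still control two kinds of effects. First, wide-angle photon radiation and other higher-order electroweak corrections, $W\to\tau\nu$, and $Z$, top, diboson and multijet events are not SM configurations in our sense. Their contributions to the weights must be subtracted, and production modeling re-enters through these terms. Second, the lepton efficiency and the recoil response must be known. A relative miscalibration of the lepton and recoil scales acts like $x\neq1$, so the 6~MeV of Sec.~\ref{sec:nu} would need that ratio to better than $10^{-4}$. Finding the weights of smallest variance within a real acceptance, and their reach, requires a detector simulation that we have not performed.

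\begin{thebibliography}{99}
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2403.15085.
\bibitem{CMS} CMS Collaboration, arXiv:2412.13872.
\bibitem{CDF} CDF Collaboration, Science {\bf 376}, 170 (2022).
\bibitem{Agashe1} K.~Agashe, S.~Airen, R.~Franceschini, D.~Kim, A.~V.~Kotwal, L.~Ricci and D.~Sathyan, arXiv:2310.13687.
\bibitem{Agashe2} K.~Agashe, S.~Airen, R.~Franceschini, D.~Kim, A.~V.~Kotwal, L.~Ricci and D.~Sathyan, arXiv:2404.17574.
\bibitem{Bandyopadhyay} T.~Bandyopadhyay {\it et al.}, arXiv:2212.02534.
\bibitem{Agashe3} K.~Agashe, R.~Franceschini, S.~Su and X.~Wang, arXiv:2612.37817.
\bibitem{Gripaios} B.~Gripaios, arXiv:0709.2740.
\bibitem{Kawabata} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460.
\bibitem{EnergyPeak} K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772.
\bibitem{Bianchini} L.~Bianchini and G.~Rolandi, arXiv:1902.03028.
\bibitem{Gratrex} J.~Gratrex, M.~Hopfer and R.~Zwicky, arXiv:1506.03970.
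\bibitem{John} F.~John, Duke Math.\ J.\ {\bf 4}, 300 (1938).
\bibitem{BomanQuinto} J.~Boman and E.~T.~Quinto, Duke Math.\ J.\ {\bf 55}, 943 (1987).
\bibitem{Lax} P.~D.~Lax, Commun.\ Pure Appl.\ Math.\ {\bf 9}, 747 (1956).
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Phys.\ Rev.\ D {\bf 16}, 2219 (1977).
\bibitem{Mirkes} E.~Mirkes, Nucl.\ Phys.\ B {\bf 387}, 3 (1992).
\bibitem{Hormander} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed.\ (Springer, 1990).
\end{thebibliography}

\clearpage
\onecolumngrid

\section*{Supplementary Material}

\subsection{The wave equation and the null weights}

We prove Theorem~\ref{thm:null}. Fix a SM configuration with $q_T>0$, and regard $U_\theta=a\,\delta(\lambda)$ as a distribution on $\mathbb R^3$.

{\it The equation.} Put $z=y-y_*$, with $y_*=(q^+,q^-,Q^2/2+q_T^2)$. Then $\lambda=\xi\cdot z$ with $\xi=(q^-,q^+,-2)$, and
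\begin{equation}
\cL=C+2(z\cdot\partial+2)\partial_v\,,\qquad
C=4\partial_+\partial_-+2(y_*\cdot\partial)\partial_v-q_T^2\partial_v^2\,.
\end{equation}
The operator $C$ has constant coefficients. The gradient of its quadratic form at $\xi$ is
\begin{equation}
\big(4q^+-4q^+,\ \ 4q^--4q^-,\ \ 4q^+q^--4Q^2-8q_T^2+4q_T^2\big)=0\,,
\end{equation}
so $C$ commutes with multiplication by functions of $\lambda$. In particular $C[a\,\delta(\lambda)]=(Ca)\,\delta(\lambda)$. On a distribution $V$ that is homogeneous of degree $j$ in $z$,
\begin{equation}
\cL V=CV+2(j+1)\,\partial_vV\,.
\label{eq:hom}
\end{equation}
By linearity it suffices to take $V=a\,\delta(\lambda)$ with $a$ homogeneous in $z$ of degree $d\le2$, so that $j=d-1$.
\begin{itemize}
\item If $d=0$, then $\cL V=0$.
\item If $d=1$, then $\cL V=2\partial_vV$. This has degree $-1$ and is annihilated by $C$, so $\cL^2V=0$.
\item If $d=2$, then $c=Ca$ is a constant. Repeated use of Eq.~\eqref{eq:hom} gives
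\begin{equation}
\cL V=c\,\delta+4\partial_vV\,,\qquad
\cL^2V=4c\,\partial_v\delta+8\partial_v^2V\,,\qquad
\cL^3V=-8c\,\partial_v^2\delta+8c\,\partial_v^2\delta=0\,.
\end{equation}
\end{itemize}
This proves Eq.~\eqref{eq:wave}.

{\it The weights are polynomial in the recoil.} The second-order part of $\cL$ has the quadratic form
\begin{equation}
S(y,\xi)=4\xi_+\xi_-+2(y\cdot\xi)\,\xi_v-q_T^2\,\xi_v^2\,,
\label{eq:symbol}
\end{equation}
and $S(y,\nabla D)=4(q_T^2-2v)D$. The only term of $\cL(D^sg)$ that could contain $D^{s-2}$ is $s(s-1)D^{s-2}S(y,\nabla D)\,g$, and it is thus proportional to $D^{s-1}$. Each application of $\cL$ lowers the power of $D$ by at most one, and
\begin{equation}
\cL^3(D^sg)=D^{s-3}g_s\,,
\end{equation}
where $g_s$ is a polynomial in $s$, $v$ and $q_T^2$. It is linear in the derivatives of $g$ up to order six, so it has compact support in $\cA$. At $s=5/2$ we get $w_g=g_{5/2}$. Each application of $\cL$ also lowers the degree in $\vec q_T$ by at most one, so $w_g=\mathcal O(q_T^3)$ and $w_g$ vanishes at $q_T=0$.

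{\it The mean vanishes.} We must show that no boundary term arises at $D=0$. Consider
\begin{equation}
I(s)=\int_{D>0}d^3y\;U_\theta\,\cL^3(D^sg)=\av{D^{s-5/2}g_s}_\theta\,.
\end{equation}
For $\re s>6$ the function $D^sg$, extended by zero, is $C^6$ with compact support. Self-adjointness and Eq.~\eqref{eq:wave} then give $I(s)=0$. On the decay sphere $D=q_T^2Q^2n_y^2/4$, where $n_y$ is the component of $\vec n$ normal to the plane of the beam and the recoil. Hence $I(s)$ converges and is analytic for $\re s>2$. It follows that $\av{w_g}_\theta=I(5/2)=0$. \hfill$\square$

The same continuation applies to the massless three-body example of Sec.~\ref{sec:sep}, because $x$ is bounded away from zero inside $\cA$.

\subsection{Completeness of the null weights}

We prove Theorem~\ref{thm:sep}. We use three standard facts about the analytic wave front set $WF_A(H)$ of a distribution $H$, from Chapter VIII of \cite{Hormander}.
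\begin{enumerate}
\item[(a)] $H$ is real analytic near a point if $WF_A(H)$ contains no covector at that point (Theorem 8.4.5).
\item[(b)] Let $\Phi(y+iY)$ be holomorphic for $y$ in an open set and small $Y$ in an open convex cone $\Gamma$, with $|\Phi|\le{\rm const}\,|Y|^{-M}$ for some $M$. Its boundary value at $Y\to0$ is a distribution whose $WF_A$ contains only covectors in the dual cone of $\Gamma$ (Theorem 8.4.8).
\item[(c)] If a differential operator with real analytic coefficients annihilates $H$, its principal symbol vanishes on $WF_A(H)$ (Theorem 8.6.1).
\end{enumerate}

{\it Step 1: duality.} Define $\vec n$ by the pure boost to the rest frame of $q$, and give the densities $A$ the uniform norm on the sphere. By Montel's theorem $\cN$ is a compact metric space, and $\theta\mapsto\av{f}_\theta$ is continuous on it. The functions $\theta\mapsto\av{w_g}_\theta$ form a linear subspace of the continuous functions on $\cN$. By the Hahn--Banach and Riesz theorems, it suffices to show the following for every finite signed measure $\mu$ on $\cN$:
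\begin{equation}
\int d\mu\,\av{w_g}_\theta=0\ \text{ for all }g
\quad\Longrightarrow\quad
\int d\mu\,\av{f}_\theta=0\,.
\label{eq:dual}
\end{equation}

{\it Step 2: fixing the recoil.} Configurations with $q_T=0$ contribute to neither side of Eq.~\eqref{eq:dual}. Disintegrate the rest of $\mu$ into measures $\mu_{q_T}$ at fixed $q_T$, with respect to the $q_T$ marginal of $|\mu|$. Multiplying $g$ by a polynomial in $q_T^2$ multiplies $w_g$ by the same polynomial, and $q_T$ is bounded. By the Weierstrass theorem, for each $g$,
\begin{equation}
\int d\mu_{q_T}\av{w_g}_\theta=0\quad\text{for almost every }q_T\,.
\label{eq:fixed}
\end{equation}
Choose a sequence of smooth cutoffs in $(p_T,\eta)$ that exhausts $\cA$, and multiply them by all polynomials in $y$ with rational coefficients. This family of $g$ is countable, so for almost every $q_T$ Eq.~\eqref{eq:fixed} holds for all its members. Fix such a $q_T>0$, and let
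\begin{equation}
\Omega=\{y:\ (p_T,\eta)\in\cA,\ D>0\}\,,\qquad H=\int d\mu_{q_T}\,U_\theta\,.
\end{equation}
For any test function $\psi$ on $\Omega$, our family approximates $g=D^{-5/2}\psi$ in $C^6$ on the physical region. The corresponding weights converge uniformly to $D^{1/2}\cL^3\psi$. By Eq.~\eqref{eq:U}, $\int d^3y\,H\,\cL^3\psi=0$. Thus $\cL^3H=0$ in $\Omega$, and by (c) the form $S$ of Eq.~\eqref{eq:symbol} vanishes on $WF_A(H)$.

{\it Step 3: $H$ is analytic.} The normal $\xi_\theta=(q^-,q^+,-2)$ to the plane of a configuration obeys
\begin{equation}
S(y,\xi_\theta)=4\big[m_X^2-\lambda(y)\big]\,.
\end{equation}
Fix $y_0\in\Omega$ and a small ball around it. Only configurations whose plane meets the ball contribute to $H$ there. They have $x\ge p_0/E_{\rm cm}$. Since the $\xi_\theta$ are bounded, they also have $S(y_0,\xi_\theta)\ge2m_0^2$ if the ball is small enough.

For these configurations we extend $a(y)$ off the plane by taking $\vec n(y)$ to be the rest-frame momentum of the lepton divided by $xQ/2$. The function $\sqrt D$ is analytic near $y_0$, and $\vec n(y)$ stays close to the unit sphere. By condition 3 of Sec.~\ref{sec:setup}, the functions $a$ are then holomorphic and uniformly bounded in a common complex neighborhood of $y_0$.

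Split the contributing configurations into finitely many classes. Make each class so small that its normals lie in a compact subset of the interior of a closed convex pointed cone $K$, with $S(y_0,\cdot)>0$ on $K\setminus\{0\}$. Let $\Gamma$ be the interior of the dual cone of $K$. For $Y\in\pm\Gamma$ we have $|{\rm Im}\,\lambda(y+iY)|=|\xi_\theta\cdot Y|\ge{\rm const}\,|Y|$, so
\begin{equation}
\Phi(y+iY)=\int_{\rm class}d\mu_{q_T}\,\frac{a(y+iY)}{\lambda(y+iY)}
\end{equation}
satisfies the hypothesis of (b) on both cones. Now use
\begin{equation}
2\pi i\,\delta(\lambda)=\frac1{\lambda-i0}-\frac1{\lambda+i0}\,.
\end{equation}
It shows that the contribution of the class to $H$ is the difference of the two boundary values of $\Phi$, divided by $2\pi i$. The limit commutes with the $\mu_{q_T}$ integral by dominated convergence, after writing $1/\lambda=-\frac12\partial_v\ln\lambda$ and integrating by parts against the test function.

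By (b), every covector of $WF_A(H)$ at $y_0$ lies in one of the cones $\pm K$, where $S\ne0$. By Step 2 there is no such covector. By (a), $H$ is real analytic near $y_0$, and hence throughout $\Omega$.

{\it Step 4: $H$ vanishes.} The set $\Omega$ is connected, and $H=0$ in its open subset $p_T>E_{\rm cm}$. So $H=0$ in $\Omega$. Inside $\cA$ the boundary $D=0$ has zero probability in every configuration with $q_T>0$. Therefore $\int d\mu_{q_T}\av{f}_\theta=0$ for almost every $q_T$, which proves Eq.~\eqref{eq:dual}. \hfill$\square$

\subsection{The closed-form weights}

In the Collins--Soper frame \cite{CS}, the components of $\vec p_T$ along and across $\vec q_T$ are $x\big(q_T+\sqrt{Q^2+q_T^2}\,n_x\big)/2$ and $xQn_y/2$. Hence
\begin{equation}
\zeta=\frac x2\,(1+\vec e\cdot\vec n)\,,\qquad
\vec e=\frac1{q_T}\Big(\sqrt{Q^2+q_T^2},\ iQ,\ 0\Big)\,,\qquad \vec e\cdot\vec e=1\,.
\end{equation}
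For a polynomial $F$ and a homogeneous harmonic polynomial $Y_l$ of degree $l$, the Funk--Hecke formula states that
\begin{equation}
\int\frac{d\Omega}{4\pi}\,F(\vec e\cdot\vec n)\,Y_l(\vec n)=Y_l(\vec e\,)\int_{-1}^1\frac{dc}{2}\,F(c)\,P_l(c)
\label{eq:FH}
\end{equation}
for real unit vectors $\vec e$. Both sides are polynomials in $\vec e$, so it also holds for complex vectors with $\vec e\cdot\vec e=1$.

Write $A=1+Y_1+Y_2$, and define $\alpha=\re Y_1(\vec e\,)$ and $\beta=\re Y_2(\vec e\,)$. For a real polynomial $F$, Eq.~\eqref{eq:FH} gives
\begin{equation}
\av{\re F(\zeta)}_\theta=\int_0^xdu\,F(u)\,\rho(u)\,,\qquad
\rho(u)=\frac1x\Big[1+\alpha P_1\Big(\frac{2u}x-1\Big)+\beta P_2\Big(\frac{2u}x-1\Big)\Big].
\end{equation}
Take $F=G'''$ and integrate by parts three times. Since $\rho$ is quadratic and $G$ has a triple zero at the origin, the result is $G''\rho-G'\rho'+G\rho''$ at $u=x$. Inserting $\rho(x)=(1+\alpha+\beta)/x$, $\rho'(x)=2(\alpha+3\beta)/x^2$ and $\rho''=12\beta/x^3$ yields Eq.~\eqref{eq:response}.

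For the variance set $x=1$ and $A=1$, so that $h_1=-\re P_3(\vec e\cdot\vec n)$. The function $P_3(\vec e\cdot\vec n)$ is a spherical harmonic of degree three. Equation~\eqref{eq:FH} then gives $\av{P_3^2}=1/7$ and $\av{|P_3|^2}=P_3(\vec e\cdot\vec e^{\,*})/7$. Averaging the two, with $\vec e\cdot\vec e^{\,*}=1+2Q^2/q_T^2$, gives Eq.~\eqref{eq:var}.

Finally we evaluate the null weight with $g=1$. Setting $t=q_T^2-2v$, direct differentiation gives
\begin{equation}
\cL(D^st^j)=2(2s+j+1)\big[s\,D^{s-1}t^{j+1}-2j\,D^st^{j-1}\big]-2sj\,q_T^4\,D^{s-1}t^{j-1}\,.
\end{equation}
Three applications lead to
\begin{equation}
D^{1/2}\cL^3D^{5/2}=360\,\big(5t^3-3q_T^4\,t-60\,D\,t\big)=-720\,q_T^6\,\re P_3(2\zeta-1)\,,
\end{equation}
where we used $2\zeta-1=(-t\pm2i\sqrt D)/q_T^2$. The SM mean of this weight vanishes by Eq.~\eqref{eq:FH} alone, which is an independent check of Theorem~\ref{thm:null}.

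\end{document}
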